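\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\bStr}{\mathbf{Str}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{\bf Kummer pairs in Albert algebras and the Tits-Weiss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\itshape
We give a short proof of the theorem, due to Thakur and to Alsaody, Chernousov
and Pianzola, that the structure group of an Albert algebra over an arbitrary
field is $R$-trivial. The new step is a count of linear equations. It shows
that two cubic subfields, taken in any two isotopes of an Albert division
algebra, can be made to meet by applying $U$-operators and scalars. It then
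suffices to study a single cyclic subfield. The Tits-Weiss conjecture, and the
Kneser-Tits conjecture for the indices $E^{78}_{8,2}$ and $E^{78}_{7,1}$,
follow in the known way.
\end{abstract}

\section{Introduction}
The aim of this paper is to give a simple proof, valid in every characteristic,
that the group $\bStr(A)$ of norm similarities of an Albert algebra $A$ is
$R$-trivial. This theorem implies the conjecture of Tits and Weiss \cite{TW}
that the norm similarities of an Albert division algebra are generated by
scalars and $U$-operators.

The link is the Kneser-Tits problem. For an isotropic, absolutely simple,
simply connected group $\mathbf G$ over a field $k$, this asks whether the
unipotent radicals of the parabolic $k$-subgroups have enough $k$-points to
generate $\mathbf G(k)$. Gille (\cite{G}, Thm.~7.2) identified the obstruction
with $\mathbf G(k)/R$. For the indices $E^{78}_{8,2}$ and $E^{78}_{7,1}$ the
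anisotropic kernel comes from an Albert division algebra, and for the first of
them the problem is equivalent to the Tits-Weiss conjecture (\cite{ACP},
Appendix).

Thakur settled the cases of first Tits constructions and reduced algebras in
\cite{Th1}. The general theorem was proved independently by Thakur \cite{Th3}
and by Alsaody, Chernousov and Pianzola \cite{ACP}. The proof in \cite{Th3}
moves a given similarity into the stabilizer of a cubic subfield that depends on
the similarity, so it must treat cyclic, non-cyclic and inseparable subfields in
turn. It relies on \cite{Th1}, on the cyclicity theorem of \cite{Th2}, on
\'etale Tits processes, and on Skolem-Noether theorems for subalgebras of
dimensions $3$ and $9$. The proof in \cite{ACP} uses the Galois cohomology of
stabilizers, groups of type $D_4$, a norm principle and a reduction to
characteristic zero.

We show that the subfield can be chosen in advance. Let $A$ be a division
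algebra with norm $N$, and call nonzero $a,v\in A$ a \emph{Kummer pair} if the
binary cubic form $N(sa+tv)$ has no mixed terms. A scalar multiple of a
$U$-operator of an isotope then takes $v$ to $a$. Given two cubic subfields of
two isotopes, linear algebra provides one $v$ that forms a Kummer pair with some
element of each. This leads to a Skolem-Noether theorem for isotopic embeddings
in which the conjugating element is $R$-equivalent to $1$
(Theorem~\ref{SN}). We apply it once, to a cyclic subfield, and finish with an
observation of Thakur \cite{Th3}: an automorphism of $A$ that induces a
nontrivial automorphism of a cubic subfield stabilizes a $9$-dimensional
subalgebra. No other cubic subfield has to be considered.

\head{Remark.} The new part of the argument is Lemma~\ref{kummer} together with
Theorem~\ref{SN}. The other statements of \S3 are known, and we name their
sources as they occur. We prove them too, so that the proof of the Main theorem
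uses no result of \cite{Th1}, \cite{Th2}, \cite{Th3}, \cite{ACP} or \cite{GP}.
It needs only the standard facts in \S2 and classical theorems on associative
algebras, octonions and quadratic forms.

\section{Preliminaries}
The field $k$ is arbitrary, and Jordan algebras are unital and quadratic.
General references are \cite{GPR} and \cite{P}.

\head{(a) Albert algebras, the Tits construction.}
An Albert algebra $A$ has a cubic norm $N$, a quadratic adjoint
$x\mapsto x^\#$ with bilinearization $x\times y$, and a nondegenerate bilinear
trace $T$. Put $T(x)=T(x,1)$. Then $1^\#=1$, $x^{\#\#}=N(x)x$,
$1\times x=T(x)1-x$ and
\begin{equation}\label{expand}
N(x+y)=N(x)+T(x^\#,y)+T(x,y^\#)+N(y).
\end{equation}
Each $x$ is a root of the polynomial $N(t1-x)$, and $x^3=U_xx$. Either $N$ is
anisotropic, in which case $A$ is a \emph{division algebra} and $k$ is infinite,
or $A$ is \emph{reduced}. A reduced algebra is isotopic to the algebra $H_3(C)$
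of hermitian matrices over an octonion algebra $C$. In particular it contains
some $e\neq0$ with $e^\#=0$.

Let $K$ be a quadratic \'etale $k$-algebra with conjugation $c\mapsto\bar c$.
Let $B$ be a central simple $K$-algebra of degree $3$ with a unitary involution
$\sigma$, and let $S=(B,\sigma)_+$ be the Jordan algebra of symmetric elements.
Suppose $u\in S$ and $\mu\in K^\times$ satisfy $N_B(u)=\mu\bar\mu$. The Albert
algebra $J(B,\sigma,u,\mu)$ is the space $S\oplus B$ with unit $(1,0)$ and
\begin{align}
N(s,x)&=N_B(s)+T_K(\mu N_B(x))-T_B(sxu\sigma(x)),\label{norm}\\
(s,x)^\#&=\bigl(s^\#-xu\sigma(x),\ \bar\mu\,\sigma(x)^\#u^{-1}-sx\bigr).\label{adj}
\end{align}
The two summands are orthogonal complements for $T$. Every Albert algebra $A$
has this form. Moreover, any subalgebra of $A$ of the form $(B,\sigma)_+$ can be
taken as the first summand (\cite{Mc2}, Thms.~8--10). If
$\mu\in N_B(B^\times)$, then $J(B,\sigma,u,\mu)$ is reduced (\cite{GPR},
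Thm.~46.10). So when $A$ is a division algebra, either $B$ is a division algebra
or $B=D\times D^{\mathrm{op}}$ for a division algebra $D$.

\head{(b) Norm similarities, isotopes.}
The norm similarities of $A$ form a connected reductive $k$-group $\bStr(A)$,
whose group of $k$-points we write $\Str(A)$. It contains the nonzero scalars
and the operators $U_a$ with $N(a)\ne0$.

For $N(a)\neq0$ let $A_a$ be the isotope of $A$ with unit $a$, usually written
$A^{(a^{-1})}$. Its norm is $N(a)^{-1}N$ and its adjoint is
$x\mapsto N(a)^{-1}U_ax^\#$. Thus $\bStr(A_a)=\bStr(A)$. A linear bijection of
Albert algebras that preserves units and norms is an isomorphism (\cite{Mc1},
p.~507). Hence $(A_a)_b=A_b$, and each $g\in\Str(A)$ is an isomorphism
$A_a\to A_{g(a)}$.

Let $E/k$ be a separable cubic field extension. An \emph{isotopic embedding}
$i:E\to A$ is a linear map with $N(i(1))\ne0$ that is an embedding of Jordan
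algebras $E\to A_{i(1)}$. If $i$ is one, so is $g\circ i$ for $g\in\Str(A)$. So
is $l\mapsto i(wl)$ for $w\in E^\times$, because multiplication by $w$ maps $E$
isomorphically onto its isotope with unit $w$.

\head{(c) Subalgebras.}
Let $A$ be a division algebra, $L\subset A$ a separable cubic subfield and
$y\in A\setminus L$. Then $L$ and $y$ generate a $9$-dimensional subalgebra of
the form $(B,\sigma)_+$. Indeed, a subalgebra generated by two elements has
dimension at most $9$, and every subalgebra strictly between $L$ and $A$ has
this form (\cite{P}, \S\S6, 12; \cite{GPR}, \S46).

\head{(d) Fixed points.}
An automorphism $\phi$ of $A$ satisfies $\dim\ker(\phi-1)\geq3$ (compare
\cite{Th1}, Thm.~4.1). To see this, let $k$ be algebraically closed. The group
$\mathbf{Aut}(A)$ is connected of type $F_4$, and the subgroup
$\mathbf{Spin}_8$ that fixes the diagonal of $H_3(C)$ contains a maximal torus.
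The inequality therefore holds on the union of the maximal tori. This union is
dense, and the inequality is a closed condition.

\head{(e) $R$-triviality.}
Let $\mathbf G$ be a connected linear algebraic $k$-group. A \emph{path} is a
$k$-rational map $\mathbb A^1\dashrightarrow\mathbf G$ defined at $0$ and $1$.
The points joined to $1$ by a path form a subgroup $R\mathbf G(k)$ of
$\mathbf G(k)$, the $R$-equivalence class of $1$. The group $\mathbf G$ is
\emph{$R$-trivial} if $R\mathbf G(F)=\mathbf G(F)$ for every field extension
$F/k$. We use two facts about reductive $\mathbf G$.

First, if $\mathbf G$ has absolute rank $2$ and $k$ is infinite, then
$\mathbf G$ is $R$-trivial. In fact it is a rational variety, since the variety
of maximal tori and all tori of dimension $2$ are rational (\cite{SGA},
XIV.6.1; \cite{V}, \S4.9).

Second, the centralizer $\mathbf M$ of a split $k$-torus of $\mathbf G$ is
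connected, and is the common Levi subgroup of two opposite parabolic
$k$-subgroups (\cite{B}, \S20). Their unipotent radicals $\mathbf U^\pm$ are
affine spaces, and
$\mathbf G(k)=\mathbf U^+(k)\mathbf U^-(k)\mathbf U^+(k)\mathbf M(k)$
(\cite{SGA}, XXVI.5.2). Hence
\begin{equation}\label{levi}
\mathbf G(k)=R\mathbf G(k)\cdot\mathbf M(k).
\end{equation}

Our goal is the following statement.

\head{Main theorem} (Theorem~\ref{main}). \emph{For every Albert algebra $A$
over a field of arbitrary characteristic, $\bStr(A)$ is $R$-trivial.}

\section{$R$-triviality results}
Write $\R=R\bStr(A)(k)$. This group does not change when $A$ is replaced by an
isotope. It contains the nonzero scalars. It also contains the invertible
$U$-operators of every isotope, by means of the path $t\mapsto U_{(1-t)1+ta}$
formed in that isotope. Up to and including Proposition~\ref{cyclic}, $A$ is a
division algebra.

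\head{Nine-dimensional subalgebras.}
The next two statements are contained in \cite{Th1} and (\cite{GP},
Thm.~5.2.7). As in \cite{Th1}, we extend similarities from $S$ to $A$ by an
explicit formula.

\begin{lemma}\label{nine}
Let $A=J(B,\sigma,u,\mu)$ and $S=(B,\sigma)_+$.
\begin{enumerate}
\item[\rm(i)] For each $b\in B^\times$, some element of $\R$ restricts to
$s\mapsto bs\sigma(b)$ on $S$.
\item[\rm(ii)] Every $\phi\in\Str(A)$ that fixes $S$ pointwise lies in $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the unitary involution $x\mapsto u\sigma(x)u^{-1}$. Let
$b,q\in B^\times$ and $n=N_B(b)$, and suppose that $q\tau(q)=1$ and
$N_B(q)=n/\bar n$. Put
\[
\theta(b,q)(s,x)=\bigl(bs\sigma(b),\ \bar n\,\sigma(b)^{-1}xq\bigr).
\]
Since $qu\sigma(q)=u$, this map multiplies each of the three terms of
\eqref{norm} by $n\bar n$. So $\theta(b,q)\in\Str(A)$.

(i) If $y\in B^\times$ commutes with $\tau(y)$, we can form
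$\theta_y=\theta(y,y\tau(y)^{-1})$. The path $t\mapsto\theta_{1-t+ty}$ shows
that $\theta_y\in\R$. Now let $H=(B,\tau)_+$. The $k$-linear map
\[
H\longrightarrow H/k,\qquad h\longmapsto bh+\tau(bh),
\]
has a nonzero element $h$ in its kernel. By the description of $B$ in \S2(a),
$h$ is invertible. Both $h$ and $bh$ commute with their images under $\tau$, and
$\theta_{bh}\theta_h^{-1}\in\R$ has the required restriction.

(ii) As $\phi$ fixes $1$, it is an automorphism, so it preserves $S^\perp=B$.
By \eqref{adj} we have $(s,0)\times(0,x)=(0,-sx)$. Hence $\phi|_B$ commutes with
left multiplication by $S$. Now $S$ generates $B$ as a $k$-algebra: over
$\bar k$ it becomes $\{(x,x^t)\}\subset M_3\times M_3$, and
$(e_{12},e_{21})(e_{23},e_{32})=(e_{13},0)$. Therefore $\phi(s,x)=(s,xq)$ for
some $q\in B^\times$. The equation $\phi((0,1)^\#)=(0,q)^\#$ gives
\[
qu\sigma(q)=u,\qquad u^{-1}q=\sigma(q)^\#u^{-1},
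\]
so $q\tau(q)=1$ and $N_B(q)=1$. Thus $\phi=\theta(1,q)$ with
$q\in\mathbf{SU}(B,\tau)(k)$. This group has rank $2$, so $\phi\in\R$ by \S2(e).
\end{proof}

\begin{proposition}\label{inside}
{\rm(i)} An automorphism $\phi$ of $A$ that stabilizes a $9$-dimensional
subalgebra $S=(B,\sigma)_+$ lies in $\R$.

{\rm(ii)} Let $j,j':E\to A$ be Jordan algebra embeddings of a separable cubic
field. Then there are $r\in\R$ and $w\in E^\times$ with $r(j(l))=j'(wl)$ for all
$l\in E$.
\end{proposition}

\begin{proof}
In both parts we use the following remark: if $s$ and $bsb^{-1}$ are both
$\sigma$-symmetric, then $\sigma(b)b$ commutes with $s$.

(i) Extend $\phi|_S$ to a $K$-linear Jordan automorphism of $S\otimes K=B$. By
Hua's theorem \cite{Hu}, a Jordan automorphism of a division ring is an
automorphism or an anti-automorphism. The simple factors of $B$ have order $3$
in the Brauer group, so they have no anti-automorphism that is linear over the
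center. Hence $\phi(s)=bsb^{-1}$ on $S$ for some $b\in B^\times$. By the remark,
$\lambda=\sigma(b)b$ lies in $K\cap S=k$. Thus
$\phi(s)=\lambda^{-1}bs\sigma(b)$, and the two parts of Lemma~\ref{nine} give
$\phi\in\R$.

(ii) By \S2(c), $j(E)$ and $j'(E)$ lie in a common subalgebra $S=(B,\sigma)_+$.
The maps $j,j':E\to B$ preserve the powers of a generator of $E$, so they are
homomorphisms of associative algebras. The classical Skolem-Noether theorem,
applied in each simple factor of $B$, gives $b\in B^\times$ with
$j'(l)=bj(l)b^{-1}$. By the remark, $\sigma(b)b$ lies in $Kj(E)\cap S=j(E)$, say
$\sigma(b)b=j(w)$. Then $bj(l)\sigma(b)=j'(wl)$, and Lemma~\ref{nine}(i)
applies.
\end{proof}

\head{Kummer pairs.}
We now remove the assumption that the two embeddings have the same unit.

\begin{lemma}\label{kummer}
Let $a,v\in A$ be nonzero with $T(a^\#,v)=T(a,v^\#)=0$. Then $a$ and $v$ lie in
the same $\R$-orbit.
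\end{lemma}

\begin{proof}
By \eqref{expand}, $N(a)^{-1}N(ta-v)=t^3-\lambda$ with
$\lambda=N(v)/N(a)\neq0$. In the isotope $A_a$ we therefore have
$U_vv=v^3=\lambda a$. So $\lambda^{-1}U_v\in\R$ maps $v$ to $a$.
\end{proof}

\begin{theorem}\label{SN}
Let $i,i':E\to A$ be isotopic embeddings of a separable cubic field. Then there
are $r\in\R$ and $w\in E$ with $N_E(w)=1$ such that $r(i(l))=i'(wl)$ for all
$l\in E$.
\end{theorem}

\begin{proof}
The space $i(E)$ is closed under the adjoint of $A_{i(1)}$. So the elements
$i(l)^\#$ lie in the $3$-dimensional space $U_{i(1)}^{-1}i(E)$, and likewise for
$i'$. Since $27>6$, there is a nonzero $v\in A$ with
\[
T(i(l)^\#,v)=T(i'(l)^\#,v)=0\quad\text{for all } l\in E.
\]
Next choose nonzero $c,c'\in E$ with
\[
T(i(c),v^\#)=T(i'(c'),v^\#)=0,
\]
which is one linear condition on each. By Lemma~\ref{kummer}, both $i(c)$ and
$i'(c')$ lie in the orbit of $v$. So $r_0(i(c))=i'(c')$ for some $r_0\in\R$.

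The isotopic embeddings $l\mapsto r_0(i(cl))$ and $l\mapsto i'(c'l)$ agree at
$1$, so they are Jordan algebra embeddings into the same isotope. Applying
Proposition~\ref{inside}(ii) to that isotope, we obtain $r_1\in\R$ and
$w_1\in E^\times$ with $r_1r_0(i(l))=i'(w_1l)$ for all $l$. Finally, compose
with the operator $N_E(w_1)^{-1}U_{i'(w_1)}$ of $A_{i'(1)}$. This replaces $w_1$
by $w=w_1^3/N_E(w_1)$, which has norm $1$.
\end{proof}

\noindent{\bf Remark.} For division algebras, Theorem~\ref{SN} extends Theorem~B
of \cite{GP} from isomorphic to isotopic embeddings. That extension was left
open in \cite{GP}; see the introduction of the arXiv version of \cite{ACP}.

\head{Cyclic subfields.}
To use Theorem~\ref{SN} we need one cyclic cubic subfield in one isotope. Its
existence is the theorem of \cite{Th2}, and a reader who accepts it may pass to
Proposition~\ref{reduced}. The proof below combines known ideas.
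Lemma~\ref{dihedral} goes back to Albert, and we prove it by the trace method of
\cite{Ha} and \cite{HK}. The descent that follows is the one used to write the
invariant mod $3$ as a symbol (\cite{KMRT}, \S40). The last step is a result of
Petersson and Racine \cite{PR}.

\begin{lemma}\label{dihedral}
Let $B$ be a division algebra of degree $3$ with center $K$ and a unitary
$K/k$-involution $\sigma$. Then $B$ has a maximal subfield $P$ that is Galois
over $k$ with group $S_3$.
\end{lemma}

\begin{proof}
Call $x\in B^\times$ \emph{pure} if $T_B(x)=T_B(x^\#)=0$. Then $x^3=N_B(x)$.
Take any $y\in S\setminus k$, where $S=(B,\sigma)_+$, and let $L$ be the cubic
field $k(y)$. By counting dimensions, choose $v\in S\setminus L$ with
$T_B(Lv)=0$, and then $a\in L^\times$ with $T_B(av^\#)=T_B(ayv^\#)=0$. Put
$z=a^{-1}v$. Since $(c^{-1}v)^\#=N_B(c)^{-1}v^\#c$ for $c\in L^\times$, both $z$
and $y^{-1}z$ are pure. The elements $y$ and $z$ do not commute, because
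$v\notin KL\cap S=L$. Both are fixed by the unitary involution
$\sigma':x\mapsto a^{-1}\sigma(x)a$.

Run this construction a second time, starting from $(\sigma',z)$ in place of
$(\sigma,y)$. After renaming, we have noncommuting elements $y,z$, fixed by a
unitary involution $\iota$, such that $y$, $z$ and $y^{-1}z$ are all pure. Put
$\alpha=y^3$ and $\beta=z^3$. Then $(y^{-1}z)^3=\beta/\alpha$, and therefore
\[
(zy)(yz)=\alpha\,zy^{-1}z=\beta\,yz^{-1}y=(yz)(zy).
\]
So the maximal subfield $P=K(yz)$ contains $zy$. It is thus stable under $\iota$
and under $\gamma:x\mapsto y^{-1}xy$, both of which send $yz$ to $zy$. On $P$,
the map $\gamma$ has order $3$, the map $\iota$ has order $2$, and
$\iota\gamma=\gamma^{-1}\iota$. As $[P:k]=6$, the lemma follows.
\end{proof}

\begin{proposition}\label{cyclic}
Some isotope of $A$ contains a cyclic cubic field extension $E$ of $k$.
\end{proposition}

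\begin{proof}
We first find a cyclic cubic field $E$ such that $A\otimes E$ is reduced. Write
$A=J(B,\sigma,u,\mu)$. By Wedderburn's theorem (\cite{KMRT}, 19.2), a central
division algebra of degree $3$ has a cyclic maximal subfield. If
$B=D\times D^{\mathrm{op}}$, such a subfield of $D$ will do.

Otherwise take $P,\gamma,\iota$ as above and put $\nu=\mu/\bar\mu$. Consider the
cyclic $K$-algebra $P\oplus PX\oplus PX^2$, with $Xp=\gamma(p)X$ and $X^3=\nu$.
Since $\iota\gamma=\gamma^{-1}\iota$ and $\bar\nu=\nu^{-1}$, the rule
$X\mapsto X^{-1}$ extends $\iota|_P$ to a $K$-semilinear automorphism of order
$2$. Its fixed ring $D$ is central simple of degree $3$ over $k$. Let $E=k$ if
$D$ is split, and let $E$ be a cyclic maximal subfield of $D$ if not. As $E$
splits $D$, the element $\nu$ is a norm from $P\otimes E$ to $K\otimes E$, and
so a reduced norm of $B\otimes E$. The same then holds for
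$\mu=\mu^3/(\nu N_B(u))$. Hence $A\otimes E$ is reduced. In particular
$E\neq k$.

Now choose $e\ne0$ in $A\otimes E$ with $e^\#=0$. Let $\rho$ generate
$\mathrm{Gal}(E/k)$, put $e_m=(1\otimes\rho^m)(e)$, and define
\[
i:E\longrightarrow A,\qquad i(l)=le_0+\rho(l)e_1+\rho^2(l)e_2.
\]
By independence of characters $i\neq0$. After scaling $e$ we may assume
$i(1)\neq0$, and after passing to an isotope we may assume $e_0+e_1+e_2=1$. By
\eqref{expand}, $N(\sum t_me_m)$ is a constant multiple of $t_0t_1t_2$, and the
constant is $N(1)=1$. So $N(1+te_2)=1+t$, whence $T(e_2)=1$ and
\[
e_0\times e_1=(e_0+e_1)^\#=(1-e_2)^\#=1-1\times e_2=e_2.
\]
The same holds with the indices permuted cyclically. Thus $i$ preserves units,
norms and adjoints, and is an embedding of Jordan algebras.
\end{proof}

\head{Reduced algebras.}
A division algebra may become reduced over an extension field, so we also need
the following known case (see \cite{Th1}).

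\begin{proposition}\label{reduced}
If $A$ is a reduced Albert algebra, then $\Str(A)=\R$.
\end{proposition}

\begin{proof}
We may take $A=H_3(C)=k^3\oplus C^3$. With $n$ and $\mathrm{tr}$ the norm and
trace of $C$,
\[
N(\xi;x)=\xi_1\xi_2\xi_3-\sum\xi_in(x_i)+\mathrm{tr}(x_1x_2x_3).
\]
The maps $x_i\mapsto c_ix_i$, $\xi_i\mapsto c_1c_2c_3c_i^{-2}\xi_i$, with
$c_i\in\mathbb G_m$, form a split torus $\mathbf Z\subset\bStr(A)$, and
$\mathbf Z(k)\subset\R$. Let $\mathbf M$ be its centralizer. By \eqref{levi} it
suffices to show that each $g\in\mathbf M(k)$ lies in $\R$. The six summands of
$A$ are the weight spaces of $\mathbf Z$, so $g$ preserves them. It acts on the
three copies of $C$ by similitudes $g_1,g_2,g_3$ of $n$, which are proper
because $\mathbf M$ is connected.

For $c\in C^\times$, the Moufang identity $(cx)(yc)=c(xy)c$ shows that
\[
(\xi;x)\longmapsto
\bigl(\xi_1,\,n(c)\xi_2,\,n(c)\xi_3;\ \bar cx_1\bar c,\ cx_2,\ x_3c\bigr)
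\]
multiplies $N$ by $n(c)^2$. Replacing $c$ by $1-t+tc$, we see that this map lies
in $\mathbf M(k)\cap\R$. So do the maps obtained by permuting the indices
cyclically. On the first copy of $C$, the group $\mathbf M(k)\cap\R$ therefore
induces all nonzero scalars and all maps $x\mapsto cx$ and $x\mapsto cxc$.

Multiplying $g$ by elements of this group, we first arrange that $g_1(1)=1$.
Then $g_1$ is a proper isometry. By the Cartan-Dieudonn\'e theorem it is a
product of an even number of reflections $x\mapsto-n(c)^{-1}c\bar xc$. A product
of two reflections has the form $x\mapsto n(cd)^{-1}c(\bar dx\bar d)c$, so we
can arrange that $g_1=1$.

If $\nu$ is the multiplier of $g$, the last term of $N$ now gives
$g_2(x)g_3(y)=\nu xy$. With $p=g_3(1)$ we get $g_2(x)=\nu xp^{-1}$ and
$g_3(y)=py$, and then $x(py)=(xp)y$ for all $x,y$. The nucleus of $C$ is $k$, so
$g_2$ and $g_3$ are scalars with product $\nu$. The terms $\xi_in(x_i)$ then
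show that $g\in\mathbf Z(k)$.
\end{proof}

\head{Main theorem.}
The last paragraph of the following proof is Thakur's argument from \cite{Th3}.

\begin{theorem}\label{main}
Let $A$ be an Albert algebra over an arbitrary field $k$. Then $\bStr(A)$ is
$R$-trivial.
\end{theorem}

\begin{proof}
Since $k$ and $A$ are arbitrary, it suffices to prove $\Str(A)=\R$. By
Propositions \ref{reduced} and \ref{cyclic}, we may assume that $A$ is a
division algebra containing a cyclic cubic field $E$. Let $\rho$ generate
$\mathrm{Gal}(E/k)$, and let $g\in\Str(A)$.

Apply Theorem~\ref{SN} to the isotopic embeddings $g|_E$ and $\rho$. We obtain
$r\in\R$ and $a\in E$ of norm $1$ such that $h=rg$ satisfies
\[
h(l)=a\rho(l)\quad\text{for all } l\in E.
\]
By Hilbert's Theorem 90, $h$ fixes some $x\in E^\times$. So $h$ is an
automorphism of $A_x$. The subspace $E$ is an $h$-stable separable cubic
subfield of $A_x$, and the fixed points of $h$ in it form the line $kx$.

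By \S2(d), $h$ also fixes some $y\notin E$. The subalgebra of $A_x$ generated by
$E$ and $y$ is $h$-stable, and it has the form $(B,\sigma)_+$ by \S2(c).
Proposition~\ref{inside}(i) gives $h\in\R$. Hence $g=r^{-1}h\in\R$.
\end{proof}

\section{$R$-triviality of $E^{78}_{8,2}$ and $E^{78}_{7,1}$, Tits-Weiss conjecture}
For completeness we recall how the conjectures follow. This deduction is the
usual one (\cite{Th1}, \cite{Th3}, \cite{ACP}).

Let $\mathbf G$ be a simple, simply connected $k$-group of index $E^{78}_{8,2}$
or $E^{78}_{7,1}$. Let $\mathbf S$ be a maximal split torus and $\mathbf H$ its
centralizer. By Tits' description of these groups \cite{T}, the quotient
$\mathbf H/\mathbf S$ is the adjoint group $\bStr(A)/\mathbb G_m$ of an Albert
division algebra $A$. For either index, every such $A$ occurs.

\begin{corollary}\label{KT}
The group $\mathbf G$ is $R$-trivial and satisfies the Kneser-Tits conjecture.
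\end{corollary}

\begin{proof}
Let $F/k$ be a field extension and $h\in\mathbf H(F)$. By Hilbert's Theorem 90,
the image of $h$ in $(\mathbf H/\mathbf S)(F)$ lifts to $\bStr(A)(F)$. By
Theorem~\ref{main}, this image is joined to $1$ by a path. Torsors under the
split torus $\mathbf S$ are trivial over the semilocal ring of $\mathbb A^1_F$
at $\{0,1\}$, so the path lifts to $\mathbf H$. The ends of the lift differ from
$1$ and $h$ by elements of $\mathbf S(F)\subset R\mathbf H(F)$. Thus
$\mathbf H$ is $R$-trivial, and by \eqref{levi} so is $\mathbf G$. Finally, the
Whitehead group of $\mathbf G$ over $k$ is $\mathbf G(k)/R\mathbf G(k)$
(\cite{G}, Thm.~7.2), so it is trivial.
\end{proof}

\begin{corollary}[Tits-Weiss conjecture]
For an Albert division algebra $A$, the group $\Str(A)$ is generated by the
nonzero scalars and the operators $U_a$ with $a\neq0$.
\end{corollary}

\begin{proof}
The quotient of $\Str(A)$ by the normal subgroup that these elements generate is
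the Whitehead group of the group of index $E^{78}_{8,2}$ attached to $A$
(\cite{ACP}, Appendix). It is trivial by Corollary~\ref{KT}.
\end{proof}

\end{document}
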